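\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{open}{Open problem}
\theoremstyle{remark}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ca}{{\rm Cap}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}

\title[Random walk with large capacity]{The size exponent of a random walk conditioned to have large capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the shape of a random walk whose range has atypically large capacity. For simple random walk on $\Z^d$, $d\ge4$, we prove that an upward large deviation of the capacity forces a diameter of at least $n^{2/(d-2)-o(1)}$. The size exponent is therefore $1$ on $\Z^4$ and at least $2/3$ on $\Z^5$. For the walk with Gaussian steps we determine the exponent exactly: it is $1$ for $d=4$, $2/3$ for $d=5$, and $1/2$ for $d\ge6$. We also obtain the logarithm of the upper tail probability up to an error $n^{o(1)}$.
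\end{abstract}

\maketitle

\section{Introduction and Main results}

Let $(S_n)$ be a simple random walk on $\Z^d$, $d\ge3$, with Green's function $G$. The capacity of a finite set $A$ is
\[
\ca(A):=\lim_{|z|\to\infty}\frac{\PP^z(S\text{ hits }A)}{G(z)},
\]
and we write $R_n:=\ca(\{S_0,\dots,S_n\})$. Jain and Orey \cite{JO} showed that $R_n/n$ converges, and that the limit is positive exactly when $d\ge5$. Much is now known about the distribution of $R_n$: limit laws \cite{ASS18,ASS19,Ch17,Sch}, laws of the iterated logarithm \cite{DO}, and moderate and large deviations \cite{AO23,AP,AS}.

Much less is known about the paths that make $R_n$ large. Adhikari and Okada \cite{AO25} asked what shape the walk adopts in order to increase its capacity. For $d=3$ they showed how the largest values of $R_n$ depend on a constraint on the diameter. For $d\ge5$, Asselah and Schapira \cite{AS} proved that $\PP(R_n\ge xn)$ has an exponential rate, by adapting an argument of Hamana and Kesten \cite{HK}. Their results on the path concern downward deviations. For $d\ge4$ the only information we know of about the diameter on $\{R_n\ge xn\}$ comes from comparing the range with a ball. This gives the lower bound $cn^{1/(d-2)}$, which does not exceed the size of the unconditioned walk. We show that the exponent in this bound can be doubled, and that for a rotation invariant walk the doubled exponent is exact when $d=4,5,6$.

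We treat two models, always with $d\ge4$. The \emph{lattice model} is the one above. In the \emph{Gaussian model} the steps are standard Gaussian vectors in $\RR^d$, and $R_n$ is the Newtonian capacity of the union of the closed unit balls centered at $S_0,\dots,S_n$, normalized so that a unit ball has capacity $1$. In either model, let $D[k,l]$ be the diameter of $\{S_k,\dots,S_l\}$, let $D_n:=D[0,n]$, and set
\[
\gamma:=\lim_{n\to\infty}\frac{\EE R_n}{n},\qquad
\gamma^*:=\lim_{n\to\infty}\frac{\operatorname{ess\,sup}R_n}{n}.
\]
The limits exist by subadditivity, and $\gamma<\gamma^*$ (Lemma \ref{lem:range}). Thus $(\gamma,\gamma^*)$ is the interior of the range of upward large deviations.

\begin{thm}\label{m1}
Consider simple random walk on $\Z^d$, $d\ge4$. Let $x\in(\gamma,\gamma^*)$ and $\epsilon>0$. There is $c>0$ such that for all large $n$,
\[
\PP\Big(D[k,l]\ge (l-k)^{\frac2{d-2}-\epsilon}\ \text{ for all }0\le k<l\le n\text{ with }l-k\ge n^\epsilon\ \Big|\ R_n\ge xn\Big)\ge1-e^{-n^c}.
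\]
In particular, under this conditioning $D_n=n^{1-o(1)}$ on $\Z^4$ and $D_n\ge n^{2/3-o(1)}$ on $\Z^5$, in probability.
\end{thm}

\begin{thm}\label{m2}
Consider the Gaussian model with $d\ge4$, and set
\[
\nu:=\max\Big(\frac12,\frac2{d-2}\Big)=\begin{cases}1&\text{if }d=4,\\ 2/3&\text{if }d=5,\\ 1/2&\text{if }d\ge6.\end{cases}
\]
Let $x\in(\gamma,\gamma^*)$ and $\epsilon>0$. There is $c>0$ such that for all large $n$, conditionally on $R_n\ge xn$, with probability at least $1-e^{-n^c}$,
\[
(l-k)^{\nu-\epsilon}\le D[k,l]\le(l-k)^{\nu+\epsilon}\qquad\text{for all }0\le k<l\le n\text{ with }l-k\ge n^\epsilon .
\]
\end{thm}

Both theorems also hold when the conditioning is replaced by the weight $e^{\beta R_n}$, for any fixed $\beta>0$. The proof also sharpens the upward large deviation theorem of \cite{AS}, where the error is $o(n)$, and extends it to $d=4$.

\begin{cor}\label{cor:tail}
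In both models, for $d\ge4$ and $x\in(\gamma,\gamma^*)$, there is $\psi(x)\in(0,\infty)$ such that
\[
\log\PP(R_n\ge xn)=-n\psi(x)+O(n^\epsilon)\qquad\text{for every }\epsilon>0.
\]
\end{cor}

The exponent has an electrostatic interpretation. Under the conditioning, the equilibrium measure puts a charge of order $n$ on the range. The two halves of the walk then interact with energy about $n^2/D_n^{d-2}$. If this energy is large, the walk can gain capacity cheaply by unfolding. If it is small, the halves are free to turn and the diameter grows only diffusively. The energy should therefore stay of order $n^{o(1)}$.

In physics, the value $2/(d-2)$ was predicted by Pfeuty, Velasco and de Gennes \cite{PVG} for a chain carrying fixed charges in dimensions $4<d<6$; see also \cite{BMPY}. It differs from the Flory value $3/d$. Mueller and Li \cite{ML} give rigorous bounds for such a chain in $d=3$. In our problem the charges depend on the whole path, and the interaction is not a sum over pairs.

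The results also bear on the analogy, stressed in \cite{AO25,AP}, between the capacity of the range in dimension $d$ and its volume in dimension $d-2$. A walk conditioned to have a large range is expected to behave like self-avoiding walk. The predicted exponents are then $3/4$ in dimension two, about $0.588$ in dimension three, and $1/2$ from dimension four on. So the upper critical dimensions, six and four, agree with the analogy, whereas by Theorem \ref{m1} the exponents below them do not.

We do not prove a matching upper bound on the lattice when $d\ge5$. Our argument for it uses rotations by small angles.

\begin{open}
Does the upper bound of Theorem \ref{m2} hold for simple random walk on $\Z^d$, $d\ge5$? In dimension five, is $D_n/n^{2/3}$ tight in $(0,\infty)$?
\end{open}

We now describe the main difficulties. Let $Z_n:=\EE e^{\beta R_n}$. Subadditivity of capacity gives $Z_{n+m}\le Z_nZ_m$. Our central estimate reverses this inequality up to a factor $\exp((n+m)^{o(1)})$. The classical tool for such reversals is the unfolding of Hammersley and Welsh \cite{HW}, which for self-avoiding walk loses a factor $\exp(C\sqrt n)$. Such a loss would give no information here, since a diffusive walk in $\Z^5$ has interaction energy only $\sqrt n$.

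We instead join two walks by a random \emph{connector} that holds them apart. Good connectors make gluing cheap. Cheap gluing forces typical paths to be extended. Extended paths, unfolded at a few well chosen times, then yield better connectors. Iterating this loop sends the exponent of the gluing cost to zero. The unfolding step is a variant of those in \cite{HW} and in the work of Duminil-Copin and Hammond \cite{DH}.

The upper bound needs a finer argument, because bending the path gains very little entropy and we cannot pay the gluing cost at every bend. We rotate pieces of the path as in the pivot algorithm \cite{MS}. Using superharmonicity of the Green's function, we show that the angle at a junction cannot be frozen, in the spirit of the Mermin--Wagner theorem \cite{MW}. A path stretched beyond $n^\nu$ is then comparable to a chain with independent, flexible joints, and such a chain is diffusive.

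\section{Cutting and Gluing the Walk: Notation and Estimates}\label{sec:cut}

\subsection{Key proposition}

Sections \ref{sec:cut}--\ref{sec:m1} apply to both models. Set
\[
\lambda:=d-2\ge2,\qquad g(x):=(1+|x|)^{-\lambda}.
\]
In the Gaussian model let $G(x):=|x|^{-\lambda}$. On the lattice $G$ is comparable to $g$ \cite{La}. For measures $p,p'$ write $\langle p,p'\rangle:=\iint G(x-y)\,p(dx)p'(dy)$. Let $e_A$ be the equilibrium measure of $A$, and define the cross term
\[
\chi(A,B):=\ca(A)+\ca(B)-\ca(A\cup B).
\]
The standard facts that we use about these objects are collected in Lemma \ref{lem:pot}.

For a path $\omega$, we denote its number of steps by $|\omega|$, its endpoint by $\omega_*$, and its piece between times $k$ and $l$ by $\omega[k,l]$. The \emph{bead} at time $i$ is the site $\omega_i$ in the lattice model, and the closed unit ball around $\omega_i$ in the Gaussian model. Capacities and cross terms of paths refer to the unions of their beads. When we speak of the law of a piece, we translate it to start at $0$.

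Fix $0<\beta_0<\beta_1$ and let $\beta\in[\beta_0,\beta_1]$. Constants $c,C$ may depend on $d,\beta_0,\beta_1$ and on the exponents in use, but not on $\beta$ or on lengths and scales. Let $\Q_n$ be the probability measure on $n$-step paths given by
\[
d\Q_n:=Z_n^{-1}e^{\beta R_n}\,d\PP,\qquad Z_n:=\EE e^{\beta R_n}.
\]
We have $0\le R_n\le n+1$ and $Z_n\le Z_{n+m}\le Z_nZ_m$. For $N\ge1$ define
\[
\Delta(N):=\max_{n,m\ge0,\ n+m\le N}\log\frac{Z_nZ_m}{Z_{n+m}}\in[0,\infty).
\]

\begin{prop}\label{key}
For every $\epsilon>0$ there is $C$ such that $\Delta(N)\le CN^\epsilon$ for all $N\ge1$.
\end{prop}

The proof occupies Section \ref{sec:glue}. In the rest of this section we show what can be deduced from a bound on $\Delta$.

\subsection{Charges and the effect of a cut}

Given a path $\omega$, split its equilibrium measure as $\sum_ie_i$, where $e_i$ is carried by the part of bead $i$ not covered by earlier beads. Let $q_i$ be the mass of $e_i$, and put $q_\omega:=\sum_iq_i\delta_{\omega_i}$. The total mass of $q_\omega$ is $\ca(\omega)$. The potential of $e_i$ is at most $1$ everywhere. Evaluating it at $\omega_i$ gives $q_i\le1$, and hence this potential is at most $Cg(\cdot-\omega_i)$. By Lemma \ref{lem:pot}(iii), any two paths satisfy
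\begin{equation}\label{eq:cross}
\chi(\omega,\omega')\le C\sum_{t=0}^{|\omega'|}(g*q_\omega)(\omega'_t).
\end{equation}

We measure the concentration of a finite measure $q$ by
\[
\|q\|:=\sup_{z\in\RR^d,\ s\ge1}\frac{q(B(z,s))}{s^{\lambda/2}},
\]
where $B(z,s)$ is the closed ball. This quantity is invariant under isometries. Summing over dyadic shells gives, for $s\ge1$,
\begin{equation}\label{eq:shell}
\int(s+|x|)^{-\lambda}q(dx)\le C\|q\|s^{-\lambda/2}.
\end{equation}
Consequently, for $s\ge1$,
\begin{equation}\label{eq:spread}
\EE(g*q)(Y)\le C\|q\|s^{-\lambda/2}
\end{equation}
in each of the following two cases:
\begin{itemize}
\item $Y$ takes values in $\Z^d\cap B(0,Cs)$ and has atoms of size at most $Cs^{-d}$;
\item the law of $Y$ is rotation invariant and $1+|Y|\ge cs$.
\end{itemize}
Indeed, in both cases $\EE g(x-Y)\le C(s+|x|)^{-\lambda}$. This follows by direct summation in the first case and from Lemma \ref{lem:pot}(iv) in the second.

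\begin{dfn}
Let $H\ge0$. A random path, possibly of random length, has \emph{cost at most $H$} if its law is bounded by the measure $e^H\sum_{n\ge0}\Q_n$.
\end{dfn}

For a path $\omega$ with $n$ steps, write $\chi_s:=\chi(\omega[0,s],\omega[s,n])$.

\begin{lem}\label{lem:cut}
Let $n,N,y\ge1$.
\begin{enumerate}
\item[(i)] For $0\le k<l\le n$ and any event $E$, $\ \Q_n(S[k,l]\in E)\le e^{2\Delta(n)}\Q_{l-k}(E)$.
\item[(ii)] $\Q_n(\chi_s>y)\le e^{\Delta(n)-\beta y}$ and $\Q_n(|S_i-S_{i-1}|>y)\le Ce^{\Delta(n)-y^2/4}$.
\item[(iii)] If $W$ has at most $N$ steps and cost at most $H$, then $\EE\|q_W\|\le C\sqrt{H+\Delta(N)+\log 2N}$.
\item[(iv)] $\Q_n(D_n\le y)\le e^{-cn}+Cn\exp(\Delta(n)-cn^2y^{-\lambda})$.
\end{enumerate}
\end{lem}

\begin{proof}
By subadditivity of capacity and independence of the steps,
\[
Z_n\Q_n(S[k,l]\in E)\le Z_kZ_{l-k}Z_{n-l}\,\Q_{l-k}(E),
\]
which gives (i). In the same way, $Z_n\Q_n(|S_i-S_{i-1}|>y)\le Z_{i-1}Z_{n-i}\PP(|S_1|>y)$. Moreover,
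\begin{equation}\label{eq:expchi}
\int e^{\beta\chi_s}d\Q_n=\frac{Z_sZ_{n-s}}{Z_n}\le e^{\Delta(n)}.
\end{equation}
These two facts give (ii).

Let $B$ be a ball of radius $r\ge1$ with $q_\omega(B)\ge3$. Since every $q_i\le1$, there is a time $s$ such that the times $i\le s$ and the times $i>s$ each contribute at least $q_\omega(B)/3$ to $q_\omega(B)$. Lemma \ref{lem:pot}(iii) then gives $\chi_s\ge c\,q_\omega(B)^2r^{-\lambda}$. Hence $\|q_\omega\|^2\le C(1+\max_s\chi_s)$, and by \eqref{eq:expchi},
\begin{equation}\label{eq:expq}
\int e^{c\|q_\omega\|^2}\,\Q_n(d\omega)\le C(n+1)e^{\Delta(n)}.
\end{equation}
Summing over $n\le N$ and applying Jensen's inequality proves (iii).

Finally, $D_n\le y$ implies $R_n\le\|q_\omega\|y^{\lambda/2}$. So (iv) follows from \eqref{eq:expq} and the bound $\Q_n(R_n<cn)\le e^{-cn}$ of Lemma \ref{lem:linear}.
\end{proof}

We also need the opposite operation. Concatenate paths $V^1,\dots,V^p$ with $n_1,\dots,n_p$ steps, and let
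\[
I:=\sum_{k<l}\chi(V^k,V^l),
\]
where the pieces are taken in their concatenated positions. By Lemma \ref{lem:pot}(ii), the concatenation has capacity at least $\sum_k\ca(V^k)-I$. Therefore, with $n=\sum_kn_k$,
\begin{equation}\label{eq:concat}
1_{\{I\le L\}}\,\Q_{n_1}\otimes\dots\otimes\Q_{n_p}\le e^{\beta L}\frac{Z_n}{Z_{n_1}\cdots Z_{n_p}}\,\Q_n\le e^{\beta L}\,\Q_n .
\end{equation}

\begin{lem}\label{lem:concat}
Suppose that, conditionally on some auxiliary variable, $V^1,\dots,V^p$ are independent, have at most $N$ steps, and have cost at most $H$. If $\EE I\le L$, then $\PP(I\le2L)\ge1/2$, and the concatenation conditioned on $\{I\le2L\}$ has cost at most $pH+2\beta L+p\log(N+1)+\log2$.
\end{lem}

\begin{proof}
The first claim is Markov's inequality. For the second, sum \eqref{eq:concat} over the at most $(N+1)^p$ choices of lengths.
\end{proof}

\section{Cutting and Gluing the Walk: Proofs}\label{sec:glue}

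\subsection{Connectors}

For $\kappa\in(0,1]$ we write throughout
\[
\alpha:=\frac{\lambda+\kappa}2,\qquad\theta:=\frac\kappa\alpha .
\]
Note that $1+\kappa/2\le\alpha\le d$, $\ \theta\le2/3$ and $2-\lambda/\alpha=\theta$.

\begin{dfn}
We say that $(H_\kappa)$ holds if there is $C$ such that for every $r\ge1$ there is a random path $W$ started at $0$, called a \emph{connector of scale $r$}, with the following properties.
\begin{enumerate}
\item[(a)] $W$ has at most $Cr^\alpha$ steps and cost at most $Cr^\kappa$.
\item[(b)] For every finite measure $q$, $\ \EE(g*q)(W_*)\le C\|q\|r^{-\lambda/2}$.
\item[(c)] For every finite measure $q$,
\[
\EE\sum_{t=0}^{|W|}(g*q)(W_t)\le C\|q\|r^{\kappa/2},\qquad
\EE\sum_{t=0}^{|W|}(g*q)(W_t-W_*)\le C\|q\|r^{\kappa/2}.
\]
\end{enumerate}
\end{dfn}

Property (b) says that a connector holds apart the two paths attached to it. Property (c) says that it interacts weakly with each of them. By the invariance of $\|q\|$, both remain true if an independent vector is added to the argument of $g*q$, and (b) remains true for $-W_*$.

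Proposition \ref{key} follows from the next three statements.

\begin{lem}\label{lem:base}
$(H_1)$ holds.
\end{lem}

\begin{lem}\label{lem:glue}
Assume $(H_\kappa)$.
\begin{enumerate}
\item[(i)] $\Delta(N)\le CN^\theta$ for all $N\ge1$.
\item[(ii)] Let $\Q_n(E),\Q_n(E')\ge1/2$. There is a random path with at most $Cn$ steps and cost at most $Cn^\theta$, whose first $n$ steps form a path in $E$ and whose last $n$ steps form a path in $E'$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:improve}
$(H_\kappa)$ implies $(H_{\kappa'})$, where $\kappa':=\kappa\big(1-\frac{\kappa^2}{8d}\big)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{key} given these statements]
The iterates of $\kappa\mapsto\kappa'$ started from $1$ decrease to $0$. So after finitely many steps we obtain $(H_\kappa)$ with $\theta\le\kappa\le\epsilon$. Now apply Lemma \ref{lem:glue}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
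We use a straight path in a random direction. Since $\Q_k\ge e^{-\beta(k+1)}\PP$ on $k$-step paths, (a) holds as soon as $W$ has at most $Cr$ steps and, for each length, its law is bounded by $e^{Cr}\PP$.

On the lattice, let $Y$ be uniform on $\{1,\dots,\lceil r\rceil\}^d$. Let $W$ be a shortest lattice path from $0$ to $Y$ that stays within distance $C$ of the segment $[0,Y]$. Then (a) holds, and (b) is \eqref{eq:spread}. If $W$ visits $y\ne0$, then $|y|\le Cr$, and $Y$ lies within distance $Cr/|y|$ of the line $\RR y$. So the expected number of visits to $y$ is at most $C(1+|y|)^{1-d}$. Applying \eqref{eq:spread} to the uniform distribution on balls of dyadic radius, we get
\[
\EE\sum_t(g*q)(W_t)\le C\|q\|\sum_{1\le2^i\le Cr}2^{i(1-\lambda/2)}\le C\|q\|r^{1/2}.
\]
The same argument applies to $W-W_*$.

In the Gaussian model, let $v$ be a uniform unit vector. Let $W$ be the walk with $\lceil r\rceil$ steps, conditioned on $|S_t-tv|\le1/4$ for all $t$. For each $v$ this event has probability at least $e^{-Cr}$, so (a) holds. The law of $W$ is rotation invariant and $|W_t-W_s|\ge|t-s|-1/2$. Thus (b) and (c) follow from \eqref{eq:spread} and $\sum_{t\le\lceil r\rceil}(1+t)^{-\lambda/2}\le Cr^{1/2}$.
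\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Let $r:=N^{1/\alpha}$. Take independent paths $\omega,W,\omega'$, where $W$ is a connector of scale $r$, and $\omega,\omega'$ have at most $N$ steps and cost at most $1$. Concatenate them in this order. By \eqref{eq:cross}, (b) and (c),
\begin{gather*}
\EE\chi(\omega,W)\le Cr^{\kappa/2}\,\EE\|q_\omega\|,\qquad
\EE\chi(\omega',W)\le Cr^{\kappa/2}\,\EE\|q_{\omega'}\|,\\
\EE\chi(\omega,\omega')\le CNr^{-\lambda/2}\,\EE\|q_\omega\|=Cr^{\kappa/2}\,\EE\|q_\omega\|.
\end{gather*}
Since $r^\kappa=N^\theta$, Lemma \ref{lem:cut}(iii) gives
\begin{equation}\label{eq:L}
\EE I\le L:=CN^{\theta/2}\sqrt{\Delta(N)+\log2N}.
\end{equation}

For (i), let $n+m\le N$ and give $\omega,\omega'$ the laws $\Q_n,\Q_m$. By Markov's inequality, (a) and \eqref{eq:concat},
\[
\frac12\le\PP(I\le2L)\le e^{CN^\theta+2\beta L}\sum_{k\le CN}\frac{Z_{n+k+m}}{Z_nZ_kZ_m}
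\le CN\,e^{CN^\theta+2\beta L}\,\frac{Z_{n+m}}{Z_nZ_m}.
\]
Maximizing over $n,m$ gives $\Delta(N)\le CN^\theta+CN^{\theta/2}\sqrt{\Delta(N)}$, which implies (i).

For (ii), take $N=n$ and give $\omega,\omega'$ the laws $\Q_n(\cdot\,|\,E)$ and $\Q_n(\cdot\,|\,E')$. By \eqref{eq:L} and (i), $\EE I\le Cn^\theta$. Now apply Lemma \ref{lem:concat}.
\end{proof}

\subsection{Stretching a typical path}

Under $(H_\kappa)$, Lemma \ref{lem:cut}(iv) shows that a typical path with $m$ steps has diameter at least $cm^{1/\alpha}$. The next lemma gains a factor $j^{1-1/\alpha}$ by making $O(j)$ reflections.

\begin{lem}\label{lem:stretch}
Assume $(H_\kappa)$. There is $u_0$ such that, if $u\ge u_0$ is an integer, $j$ is a power of $2$ and $m=ju$, then
\[
\Q_m\big(|S_m|_\infty\ge cju^{1/\alpha}\big)\ge\exp(-Cjm^{\theta/2}).
\]
\end{lem}

\begin{proof}
\textbf{Step 1: many pieces are long.} Split the path into $j$ pieces of $u$ steps. By subadditivity, $\Q_m\le(Z_u^j/Z_m)\,\Q_u^{\otimes j}$. Merging the pieces in pairs, and using Lemma \ref{lem:glue}(i) and $\theta<1$, we find
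\[
\log\frac{Z_u^j}{Z_m}\le\sum_{i=1}^{\log_2j}\frac j{2^i}\,\Delta(2^iu)\le C_1ju^\theta .
\]
Call a piece \emph{short} if its diameter is at most $c_1u^{1/\alpha}$. Recall that $2-\lambda/\alpha=\theta<1$. By Lemma \ref{lem:cut}(iv), if $c_1$ is small and $u_0$ is large, a path with law $\Q_u$ is short with probability at most $\exp(-(2C_1+10)u^\theta)$. So the $\Q_m$-probability that at least $j/2$ pieces are short is at most $2^je^{-5j}\le1/4$.

Combining this with Lemma \ref{lem:cut}(ii), we obtain an event $E$ with $\Q_m(E)\ge1/2$ on which the diameters of the pieces sum to at least $cju^{1/\alpha}$, and all steps have length at most $Cm^{\theta/2}$.

\textbf{Step 2: choice of the folds.} Let $\omega\in E$. Choose a coordinate $(x_i)_{i\le m}$ of $\omega$, an integer $p\le2j$, and times $0\le t_0<\dots<t_p\le m$ that maximize
\[
V:=\sum_{l=1}^p|x_{t_l}-x_{t_{l-1}}|.
\]
Among the maximizers take $p$ minimal. One admissible choice consists of the times at which a coordinate attains its maximum and minimum on each piece. Hence $V\ge cju^{1/\alpha}$.

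By minimality of $p$, the signs $\sigma_l$ of $x_{t_l}-x_{t_{l-1}}$ alternate. Put $\sigma_0:=-\sigma_1$, $\sigma_{p+1}:=-\sigma_p$, $t_{-1}:=0$ and $t_{p+1}:=m$. By maximality of $V$,
\begin{equation}\label{eq:extreme}
t_l\text{ maximizes }i\mapsto\sigma_lx_i\text{ on }[t_{l-1},t_{l+1}],\qquad0\le l\le p.
\end{equation}

\textbf{Step 3: unfolding.} Let $b$ be the radius of a bead, so that $b=0$ on the lattice and $b=1$ in the Gaussian model. Define a path $\omega'$ by changing only the chosen coordinate. For $0\le l\le p+1$ and $t_{l-1}<i\le t_l$, set
\[
x'_i-x'_{i-1}:=\sigma_l(x_i-x_{i-1})+2b\,1_{\{l\ge1,\ i=t_{l-1}+1\}}.
\]
By \eqref{eq:extreme}, $x'_m-x'_0\ge V$.

The beads with times in $(t_{l-1},t_l]$, together with time $0$ when $l=0$, are moved by a common isometry $T_l$. By \eqref{eq:extreme} they land in the slab
\[
x'_{t_{l-1}}+b\le x\le x'_{t_l}+b,
\]
where we drop the left inequality for $l=0$ and the right one for $l=p+1$. The maps $T_l^{-1}$ and $T_{l+1}^{-1}$ agree on the common face of their slabs, since both send the value $x'_{t_l}+b$ to $x_{t_l}+\sigma_lb$. Together they therefore define a $1$-Lipschitz function of the chosen coordinate.

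It follows that, for any two points in the beads, the separation in that coordinate does not decrease under the unfolding, and the other separations are unchanged. Move each part $e_i$ of the equilibrium measure along with its bead. By Lemma \ref{lem:pot}(v) the energy does not increase. Lemma \ref{lem:pot}(i) then gives $\ca(\omega')\ge\ca(\omega)$.

\textbf{Step 4: counting.} The coordinate, the times $t_0,\dots,t_p$ and the sign $\sigma_1$ take at most $(m+1)^{Cj}$ values. So they are constant on some $E_1\subset E$ with $\Q_m(E_1)\ge\frac12(m+1)^{-Cj}$. On $E_1$ the map $\omega\mapsto\omega'$ is injective. In the lattice model it preserves $\PP$. In the Gaussian model it preserves Lebesgue measure and changes the length of at most $2j+1$ steps, each by at most $2$. Hence it reduces the Gaussian density by a factor of at most $\exp(Cjm^{\theta/2})$. In both cases the image of $E_1$ has $\Q_m$-probability at least $\exp(-Cjm^{\theta/2})$.
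\end{proof}

\subsection{Constructing better connectors}

We now join stretched paths by old connectors of a smaller scale. The result reaches scale $r$ at the price of the smaller scale.

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Let $r\ge1$ and $r_0:=r^{1-\kappa^2/(8d)}$. Then
\begin{equation}\label{eq:r0}
r_0^\kappa=r^{\kappa'},\qquad r_0^\alpha\le r^{(\lambda+\kappa')/2}.
\end{equation}
Let $j\in[r^{\kappa/4},2r^{\kappa/4}]$ be a power of $2$. Put $u:=\lceil(C_2r/j)^\alpha\rceil$ with $C_2$ large, and $m:=ju$. Since $\alpha-1\ge\kappa/2$, $\alpha\le d$ and $r_0\ge r^{1/2}$,
\[
m\le Cr^{\alpha-\kappa^2/8}\le Cr_0^\alpha,\qquad jm^{\theta/2}\le Cr_0^\kappa,\qquad\Delta(m)\le Cr_0^\kappa .
\]
Lemma \ref{lem:stretch} therefore gives
\begin{equation}\label{eq:far}
\Q_m(|S_m|_\infty\ge r)\ge\exp(-Cr_0^\kappa).
\end{equation}

\textbf{Step 1: the long pieces.} We construct paths $X^1,\dots,X^{2d}$ with at most $m$ steps. Given an auxiliary variable, they will be independent and of cost at most $Cr_0^\kappa$. Their total displacement $Y:=\sum_aX^a_*$ will satisfy
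\begin{equation}\label{eq:Y}
\EE(g*q)(Y)\le C\|q\|r^{-\lambda/2}\quad\text{for all }q.
\end{equation}

In the Gaussian model, take independent samples of $\Q_m(\cdot\mid|S_m|\ge r)$. Their cost is bounded by \eqref{eq:far}, and \eqref{eq:Y} follows from \eqref{eq:spread} applied to $X^1_*$.

On the lattice, fix an integer $\ell\in[1,r]$. A path with $|S_m|_\infty\ge r$ visits a site $z$ with $|z|_\infty=\ell$. Cutting at the time of that visit gives
\[
\Q_m(|S_m|_\infty\ge r)\le e^{\Delta(m)}\sum_{k\le m}\ \sum_{|z|_\infty=\ell}\Q_k(S_k=z).
\]
By \eqref{eq:far}, one term of the sum is at least $\exp(-Cr_0^\kappa)$. By lattice symmetry the same bound holds, with the same $k$, for every signed permutation of $z$. For each $a\le d$, two of these signed permutations add up to $2\ell$ times the $a$-th unit vector.

Now let $\ell_1,\dots,\ell_d$ be independent and uniform on $\{1,\dots,\lfloor r\rfloor\}$. Given these, let $X^{2a-1}$ and $X^{2a}$ be independent samples of $\Q_k$, conditioned to end at the two points just described for $\ell=\ell_a$. Then $Y=2(\ell_1,\dots,\ell_d)$, and \eqref{eq:Y} follows from \eqref{eq:spread}.

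\textbf{Step 2: concatenation.} Let $W^0,\dots,W^{2d}$ be connectors of scale $r_0$ given by $(H_\kappa)$, independent of each other and of the $X^a$. Let $W$ be the concatenation of
\[
W^0,\ X^1,\ W^1,\ X^2,\ \dots,\ X^{2d},\ W^{2d}.
\]
It has at most $Cr_0^\alpha$ steps. By Lemmas \ref{lem:cut}(iii) and \ref{lem:glue}(i), each of the $4d+1$ pieces $V$ satisfies $\EE\|q_V\|\le Cr_0^{\kappa/2}$.

Consider two pieces $V,V'$, with $V$ before $V'$. We bound $\EE\chi(V,V')$ using \eqref{eq:cross}.
\begin{itemize}
\item If $V'$ is a connector, condition on all the other pieces. The first bound in (c) gives $Cr_0^{\kappa/2}\EE\|q_V\|$.
\item If $V$ is a connector, place the origin at its endpoint. The position of $V'$ is then independent of $V$, and the second bound in (c) gives $Cr_0^{\kappa/2}\EE\|q_{V'}\|$.
\item Otherwise a connector lies between them. Applying (b) to it, once for each bead of $V'$, gives $Cr_0^{\alpha-\lambda/2}\EE\|q_V\|=Cr_0^{\kappa/2}\EE\|q_V\|$.
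\end{itemize}
Hence $\EE I\le L:=Cr_0^\kappa$.

\textbf{Step 3: the three properties.} The endpoint $W_*$ is $Y$ plus an independent vector, so \eqref{eq:Y} gives (b) at scale $r$.

For the first sum in (c), the beads of $W^0$ contribute at most $C\|q\|r_0^{\kappa/2}$. Every later bead is located at $W^0_*$ plus an independent vector. By (b) for $W^0$, these beads contribute at most $Cr_0^\alpha\|q\|r_0^{-\lambda/2}=C\|q\|r_0^{\kappa/2}$ in total. The second sum in (c) is treated in the same way, using $W^{2d}$.

Finally, condition $W$ on $\{I\le2L\}$. This at most doubles the expectations in (b) and (c). By Lemma \ref{lem:concat} the conditioned path has cost at most $Cr_0^\kappa$. In view of \eqref{eq:r0}, it is a connector of scale $r$ for $\kappa'$.
\end{proof}

\section{Proof of Theorem \ref{m1} and Corollary \ref{cor:tail}}\label{sec:m1}

\subsection{From the tilted measure to the conditioned one}

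We do not know a local limit theorem for $R_n$ under $\Q_n$, or even that $R_n/n$ concentrates. Neither is needed, because gluing lets us interpolate between a path of large capacity and one of small capacity.

\begin{lem}\label{lem:transfer}
Let $x\in(\gamma,\gamma^*)$. There are $0<\beta_0<\beta_1$ and, for all large $n$, a value $\beta=\beta(n)\in[\beta_0,\beta_1]$, such that for every $\eta>0$,
\[
\PP(R_n\ge xn)\ge Z_ne^{-\beta xn-Cn^\eta},\qquad\PP(\,\cdot\mid R_n\ge xn)\le e^{Cn^\eta}\Q_n .
\]
\end{lem}

\begin{proof}
Fix $x'\in(x,\gamma^*)$. By Lemma \ref{lem:range}, with constants that do not depend on $\beta$,
\[
\Q_n(R_n\ge xn)\le e^{\beta(n+1)-cn},\qquad\Q_n(R_n<xn)\le e^{\beta xn}/Z_n\le e^{-\beta(x'-x)n+Cn}.
\]
The first bound tends to $0$ for a small $\beta=\beta_0$, and the second for a large $\beta=\beta_1$. By continuity in $\beta$, for large $n$ we can choose $\beta\in[\beta_0,\beta_1]$ with $\Q_n(R_n\ge xn)=1/2$.

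Apply Lemma \ref{lem:glue}(ii) with $\theta\le\eta$, $E=\{R_n\ge xn\}$ and $E'=E^c$. Slide a window of $n$ steps along the resulting path. The capacity of the window starts at or above $xn$, ends below $xn$, and changes by at most $1$ at each shift. So some window has capacity in $[xn,xn+1]$. Summing over the length of the path and the position of the window, and using Lemma \ref{lem:cut}(i), we obtain
\[
1\le Cn^2e^{Cn^\eta+2\Delta(Cn)}\,\Q_n(xn\le R_n\le xn+1).
\]
Thus the last probability is at least $e^{-Cn^\eta}$. This gives the first claim, since
\[
\PP(R_n\ge xn)\ge Z_ne^{-\beta(xn+1)}\,\Q_n(xn\le R_n\le xn+1).
\]
The second claim follows from the first and from $\PP(F,\ R_n\ge xn)\le Z_ne^{-\beta xn}\Q_n(F)$, valid for any event $F$.
\end{proof}

\begin{lem}\label{lem:pieces}
Let $F_m$ be sets of $m$-step paths. Suppose that for every compact interval of positive $\beta$ there is $c>0$ such that $\Q_m(F_m)\le e^{-m^c}$ for all large $m$, uniformly on that interval. Let $x\in(\gamma,\gamma^*)$ and $\epsilon>0$. Then for some $c'>0$ and all large $n$,
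\[
\PP\big(S[k,l]\in F_{l-k}\text{ for some }0\le k<l\le n\text{ with }l-k\ge n^\epsilon\ \big|\ R_n\ge xn\big)\le e^{-n^{c'}}.
\]
The same bound holds under $\Q_n$ for each fixed $\beta>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:transfer}, Lemma \ref{lem:cut}(i) and Proposition \ref{key}, the probability is at most $n^2\exp(Cn^\eta-n^{c\epsilon})$. Take $\eta<c\epsilon$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{m1}]
We may assume $\epsilon<2/\lambda$. By Lemma \ref{lem:cut}(iv) and Proposition \ref{key}, in both models and for large $m$,
\begin{equation}\label{eq:lower}
\Q_m(D_m\le m^{2/\lambda-\epsilon})\le e^{-cm}+Cm\exp(\Delta(m)-cm^{\lambda\epsilon})\le e^{-m^{c'}}.
\end{equation}
Now apply Lemma \ref{lem:pieces}. The statement about $\Z^4$ also uses $D_n\le n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
We may assume $\epsilon<1$. Let $f(\beta):=\lim_nn^{-1}\log Z_n$. By submultiplicativity, repeated doubling and Proposition \ref{key},
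\[
0\le\log Z_n-nf(\beta)\le\sum_{i\ge1}2^{-i}\Delta(2^in)\le Cn^\epsilon .
\]
Set $\psi(x):=\sup_{\beta_0\le\beta\le\beta_1}(\beta x-f(\beta))$, with $\beta_0,\beta_1$ as in Lemma \ref{lem:transfer}. The upper bound follows from $\PP(R_n\ge xn)\le Z_ne^{-\beta xn}$, and the lower bound from Lemma \ref{lem:transfer}. Lemma \ref{lem:range} shows that $0<\psi(x)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{m2}}

This section concerns only the Gaussian model. We will prove the following two estimates, both uniformly in $\beta\in[\beta_0,\beta_1]$.

\begin{prop}\label{prop:upper}
For every $\epsilon>0$ there is $c>0$ such that $\Q_n(D_n>n^{\nu+\epsilon})\le e^{-n^c}$ for large $n$.
\end{prop}

\begin{prop}\label{prop:diff}
For every $\epsilon\in(0,1/2)$ there is $c>0$ such that $\Q_n(D_n<n^{1/2-\epsilon})\le e^{-n^c}$ for large $n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{m2} given Propositions \ref{prop:upper} and \ref{prop:diff}]
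Combine the two propositions with \eqref{eq:lower} and apply Lemma \ref{lem:pieces}.
\end{proof}

To reach Proposition \ref{prop:upper}, we first show in Lemma \ref{lem:joint} that a single junction is flexible. Lemma \ref{lem:skeleton} deduces that a path with $m$ steps is diffusive on spatial scales above $m^{2/\lambda}$. A deterministic induction then bounds the diameter.

\subsection{A single junction}

We write $d\Theta$ for the Haar probability measure on $SO(d)$. The important feature of the next bound is that it is polynomial in $H$ rather than exponential.

\begin{lem}\label{lem:joint}
Let $A,B$ be finite unions of closed unit balls with $\chi(A,B)\le H$, where $H\ge1$. Then the probability density on $SO(d)$ proportional to $e^{-\beta\chi(A,\Theta B)}$ is bounded by $CH^{d(d-1)/2}$.
\end{lem}

\begin{proof}
Write $\chi(\Theta):=\chi(A,\Theta B)$. Let $\Xi$ be the random rotation of Lemma \ref{lem:rot}. Fix $\Theta$ and split $e_{A\cup\Theta B}=p+p'$, with $p$ carried by $A$ and $p'$ by $\Theta B$. Use $p+\Xi p'$ as a test measure in Lemma \ref{lem:pot}(i). This gives
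\[
\chi(\Xi\Theta)-\chi(\Theta)=\ca(A\cup\Theta B)-\ca(A\cup\Xi\Theta B)\le2\langle p,\Xi p'\rangle-2\langle p,p'\rangle .
\]
By Lemma \ref{lem:rot} and Lemma \ref{lem:pot}(iii), the right side has expectation at most $2\langle p,p'\rangle/H\le\chi(\Theta)/H$. Jensen's inequality and the bound on the density of $\Xi$ then yield
\[
e^{-\beta(1+1/H)\chi(\Theta)}\le\EE e^{-\beta\chi(\Xi\Theta)}\le CH^{d(d-1)/2}\int e^{-\beta\chi(\Theta')}d\Theta' .
\]
Let $\chi(\Theta)$ approach its infimum, which is at most $H$. The left side then tends to a limit that is at least $e^{-\beta}\sup_\Theta e^{-\beta\chi(\Theta)}$. This proves the lemma.
\end{proof}

\subsection{A chain of junctions}

Fix a small $\eta>0$ and set
\[
M:=n^\eta,\qquad\Lambda:=M^{d^2}.
\]
We take $n$ large, so that $\Delta(n)\le M$ by Proposition \ref{key}. Call a path $\omega$ \emph{regular} if all its steps have length at most $M$, and $\chi(\omega[k,s],\omega[s,l])\le M^2$ for all $k<s<l$. Pieces of a regular path are regular. By Lemma \ref{lem:cut}(i) and (ii),
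\begin{equation}\label{eq:regular}
\Q_n(\text{the path is not regular})\le e^{-cM^2}.
\end{equation}
For a path with $m\ge1$ steps and for $r>0$, define
\[
\tau_0:=0,\qquad\tau_k:=m\wedge\inf\{i>\tau_{k-1}:|\omega_i-\omega_{\tau_{k-1}}|\ge r\}.
\]
Let $K=K_r(\omega)$ be the first $k$ with $\tau_k=m$.

\begin{lem}\label{lem:skeleton}
For large $n$, every $1\le m\le n$, and every $r\ge\max(M,m^{2/\lambda})$,
\[
\Q_m\big(\text{the path is regular and }D_m>\Lambda^3r\sqrt K\,\big)\le e^{-\Lambda}.
\]
\end{lem}

\begin{proof}
Let $E$ be the event in question.

\textbf{Step 1: rotating the pieces.} For $O=(O_1,\dots,O_K)\in SO(d)^K$, let $\omega^O$ be the path obtained by applying $O_k$ to every step between times $\tau_{k-1}$ and $\tau_k$. On the set of paths with a given sequence $(\tau_k)$, this is a group action that preserves $\PP$. Let $\pi_\omega$ be the probability measure proportional to $e^{\beta\ca(\omega^O)}dO$. Then
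\[
Z_m\Q_m(E)=\EE\Big[\pi_\omega(\omega^O\in E)\int e^{\beta\ca(\omega^O)}dO\Big]\le Z_m\sup_\omega\pi_\omega(\omega^O\in E).
\]
The quantity $\pi_\omega(\omega^O\in E)$ is constant on orbits, and it vanishes on orbits that miss $E$. So it suffices to fix a regular $\omega$ and to show that
\begin{equation}\label{eq:goal}
\pi_\omega\big(D_m(\omega^O)>\Lambda^3r\sqrt K\big)\le e^{-\Lambda}.
\end{equation}

Let $P_k$ be the union of the beads of $\omega[\tau_{k-1},\tau_k]$. Put $z_k:=\omega_{\tau_k}$ and $v_k:=z_k-z_{k-1}$. Then $|v_k|\le2r$ for all $k$, and $|v_k|\ge r$ for $k<K$. A superscript $O$ denotes the corresponding objects for $\omega^O$.

\textbf{Step 2: comparison with independent junctions.} Set $\Theta_k:=O_k^{-1}O_{k+1}$ for $1\le k<K$. The cross term of two consecutive pieces depends only on their relative rotation:
\[
\chi(P_k^O,P_{k+1}^O)=\chi\big(P_k-z_k,\Theta_k(P_{k+1}-z_k)\big)=:\phi_k(\Theta_k).
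\]
Adding the pieces one at a time and using Lemma \ref{lem:pot}(ii), we can write
\[
\ca(\omega^O)=\sum_k\ca(P_k)-\sum_k\phi_k(\Theta_k)-J,\qquad0\le J\le\sum_{l\ge k+2}\chi(P_k^O,P_l^O).
\]
Let $\pi_0$ be the law under which $O_1,\Theta_1,\dots,\Theta_{K-1}$ are independent, $O_1$ is Haar distributed, and $\Theta_k$ has density proportional to $e^{-\beta\phi_k}$. Write $\EE_0$ for its expectation. By regularity and Lemma \ref{lem:joint}, these densities are at most $CM^{d(d-1)}\le\Lambda$. Since $J\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:dom}
\pi_\omega=\frac{e^{-\beta J}}{\EE_0e^{-\beta J}}\,\pi_0\le e^{\beta\EE_0J}\,\pi_0 .
\end{equation}

Let $l\ge k+2$, $x\in P_k$ and $y\in P_l$. The distance between their images is
\[
\big|\Theta_k^{-1}(x-z_k)-v_{k+1}-\Theta_{k+1}w\big|,
\]
where $w$ depends only on $y$ and on $\Theta_{k+2},\Theta_{k+3},\dots$. Bound the densities of $\Theta_k$ and $\Theta_{k+1}$ by $\Lambda$, and apply Lemma \ref{lem:pot}(iv) twice. This gives
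\[
\EE_0G(x^O-y^O)\le\Lambda^2|v_{k+1}|^{-\lambda}\le\Lambda^2r^{-\lambda}.
\]
The equilibrium measure of each piece moves rigidly with that piece, and $\sum_k\ca(P_k)\le m+K\le2m$. So Lemma \ref{lem:pot}(iii) and the assumption $r^\lambda\ge m^2$ give
\begin{equation}\label{eq:J}
\EE_0J\le\Lambda^2r^{-\lambda}(2m)^2\le4\Lambda^2 .
\end{equation}

\textbf{Step 3: the independent chain is diffusive.} For unit vectors $a,a'$ and $\delta\le1$, we have $\pi_0(|a-\Theta_ka'|\le\delta)\le C\Lambda\delta^{d-1}$. This is at most $1/2$ when $\delta^2=c/\Lambda$. Since $a\cdot\Theta_ka'=1-|a-\Theta_ka'|^2/2$, the matrix $\bar\Theta_k:=\EE_0\Theta_k$ has operator norm at most $1-c/\Lambda$.

Define $w_K:=v_K$ and $w_k:=v_k+\bar\Theta_kw_{k+1}$, so that $|w_k|\le C\Lambda r$. Put
\[
Y_k:=z^O_{k-1}+O_kw_k,\qquad1\le k\le K.
\]
Because $z_k^O-z_{k-1}^O=O_kv_k$, we have
\[
Y_{k+1}-Y_k=O_k(\Theta_k-\bar\Theta_k)w_{k+1}.
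\]
Thus $(Y_k)$ is a martingale under $\pi_0$, with increments bounded by $C\Lambda r$. Every point of $\omega^O$ lies within $2r$ of some $z^O_{k-1}$. Hence
\[
D_m(\omega^O)\le2\max_k|Y_k-Y_1|+C\Lambda r.
\]
The maximal form of Azuma's inequality, applied to each coordinate, gives
\[
\pi_0\big(D_m(\omega^O)>\Lambda^3r\sqrt K\big)\le Ce^{-c\Lambda^4}.
\]
By \eqref{eq:dom} and \eqref{eq:J}, the left side of \eqref{eq:goal} is at most $C\exp(4\beta\Lambda^2-c\Lambda^4)$. This is at most $e^{-\Lambda}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\sigma:=\nu+\epsilon/2$, so that $\sigma>1/2$ and $\sigma>2/\lambda$. To a piece with $m$ steps we associate the scale $r=Mm^\sigma$. Combine \eqref{eq:regular}, Lemma \ref{lem:skeleton} and Lemma \ref{lem:cut}(i). Outside an event of $\Q_n$-probability at most $e^{-cM^2}+n^2e^{2M-\Lambda}$, every piece $\omega$ of the path satisfies
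\begin{equation}\label{eq:allpieces}
D_m(\omega)\le\Lambda^3Mm^\sigma\sqrt{K_{Mm^\sigma}(\omega)},\qquad m=|\omega|\ge1.
\end{equation}

Define $B>1$ by $B^{1-1/(2\sigma)}=2\Lambda^3$. We claim that \eqref{eq:allpieces} implies $D_m(\omega)\le BMm^\sigma$ for every piece, and we argue by induction on $m$. For $k<K$, the piece $\omega[\tau_{k-1},\tau_k]$ has fewer than $m$ steps and diameter at least $Mm^\sigma$. By the induction hypothesis, $\tau_k-\tau_{k-1}\ge mB^{-1/\sigma}$. Hence $K\le1+B^{1/\sigma}$, a bound that also holds when $m=1$. Now \eqref{eq:allpieces} gives
\[
D_m(\omega)\le2\Lambda^3B^{1/(2\sigma)}Mm^\sigma=BMm^\sigma,
\]
which proves the claim.

Finally, $BM\le Cn^{C\eta}$, where $C$ depends only on $d$ and $\sigma$. For $\eta$ small and $n$ large this is at most $n^{\epsilon/2}$, and so $D_n\le n^{\nu+\epsilon}$.
\end{proof}

\subsection{The diffusive lower bound}

This last estimate is needed only for $d\ge7$, where \eqref{eq:lower} is weaker.

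\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $k:=\lfloor n^\epsilon\rfloor$, $u:=\lfloor n/k\rfloor$, and $Y_l:=u^{-1/2}(S_{lu}-S_{(l-1)u})$ for $1\le l\le k$. The $Y_l$ are independent standard Gaussian vectors. They are independent of the bridges of the $k$ pieces and of the steps after time $ku$. Fix the latter variables and regard $R_n$ as a function of $(Y_1,\dots,Y_k)$. This function is bounded. It is upper semicontinuous, because capacity is continuous along decreasing sequences of compact sets.

Adding $y$ to $Y_l$ translates bead $i$ by $c_iy$, for some scalars $c_i$. Translate each part $e_i$ of the equilibrium measure with its bead. By Lemma \ref{lem:pot}(iv), the energy does not increase on average when $y$ is uniform on a sphere centered at $0$. By Lemma \ref{lem:pot}(i), $R_n$ is therefore subharmonic in each $Y_l$, and so is $e^{\beta R_n}$.

It follows that the average of $e^{\beta R_n}$ over the directions of the $Y_l$ is nondecreasing in each $|Y_l|$. By Harris' inequality for the independent variables $|Y_1|,\dots,|Y_k|$,
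\[
\Q_n(D_n\le\sqrt u)\le\Q_n\big(\max_l|Y_l|\le1\big)\le\PP(|Y_1|\le1)^k .
\]
Since $\sqrt u\ge n^{1/2-\epsilon}$ for large $n$, the proposition follows.
\end{proof}

\appendix

\section{Auxiliary Estimates}

In the first lemma, sets are finite subsets of $\Z^d$ in the lattice model, and finite unions of closed unit balls in the Gaussian model.

\begin{lem}\label{lem:pot}
\leavevmode
\begin{enumerate}
\item[(i)] $\ca(A)=\max_p\{2p(A)-\langle p,p\rangle\}$, where $p$ ranges over finite measures on $A$. The maximum is attained at $e_A$, which has mass $\ca(A)$ and potential at most $1$ everywhere.
\item[(ii)] $\chi(A,B)$ is nonnegative, and it is nondecreasing and subadditive in each argument.
\item[(iii)] If $e_{A\cup B}=p+p'$, with $p$ carried by $A$ and $p'$ by $B$, then
\[
2\langle p,p'\rangle\le\chi(A,B)\le2\langle e_A,e_B\rangle .
\]
\item[(iv)] If $Y$ is uniform on the sphere of radius $s$ centered at $0$, then $\EE|x-Y|^{-\lambda}=\max(|x|,s)^{-\lambda}$.
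\item[(v)] $G(x)$ is a nonincreasing function of the absolute value of each coordinate of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following classical facts \cite{La,PS}. The kernel $G$ is positive definite. The measure $e_A$ has mass $\ca(A)$. Its potential at $z$ is the probability that simple random walk, respectively Brownian motion, started at $z$ hits $A$. In particular this potential equals $1$ on $A$.

For $p$ of finite energy these facts give $2p(A)-\langle p,p\rangle=\ca(A)-\langle p-e_A,p-e_A\rangle$, which proves (i). By inclusion and exclusion,
\[
\chi(A,B)=\lim_{|z|\to\infty}G(z)^{-1}\,\PP^z(\text{both $A$ and $B$ are hit}),
\]
which proves (ii). For the first inequality in (iii), use $p$ and $p'$ as test measures for $A$ and $B$ in (i). For the second, use $e_A+e_B$ as a test measure for $A\cup B$. Part (iv) is Newton's theorem.

Part (v) is clear in the Gaussian model. On the lattice, running the walk in continuous time gives $G(x)=\int_0^\infty e^{-t}\prod_aI_{|x_a|}(t/d)\,dt$, and the modified Bessel function $I_k(t)$ is decreasing in $k\ge0$.
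\end{proof}

\begin{lem}\label{lem:linear}
In both models, $\Q_n(R_n<cn)\le e^{-cn}$ for some $c>0$ and all $n\ge1$.
\end{lem}

\begin{proof}
For $0<v\le1/2$, let $\PP_v$ be the law of the walk whose step distribution is tilted by $e^{v\xi^1}$, where $\xi^1$ is the first coordinate of the step. Its relative entropy is at most $Cv^2$ per step, and its drift is at least $cv$.

The local limit bound $\sup_z\PP_v(S_k\in B(z,1))\le Ck^{-d/2}$ gives $\EE_vg(S_k)\le C/k$. A Chernoff bound gives $\EE_vg(S_k)\le C(vk)^{-2}+e^{-cv^2k}$. Using the first estimate for $k\le v^{-3}$ and the second for larger $k$, we obtain $\sum_{k\ge0}\EE_vg(S_k)\le C\log(1/v)$.

Now put a mass $a$ on each bead, spread uniformly over its boundary in the Gaussian model. By Lemma \ref{lem:pot}(i),
\[
\EE_vR_n\ge(n+1)\big(2a-Ca^2\log(1/v)\big).
\]
Optimize over $a$ and apply Jensen's inequality to get
\[
\log Z_n\ge\frac{c\beta n}{\log(1/v)}-Cv^2n .
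\]
For small $v$ this is at least $c'n$. The lemma follows, since $\Q_n(R_n<cn)\le e^{\beta cn}/Z_n$.
\end{proof}

\begin{lem}\label{lem:range}
In both models $\gamma<\gamma^*$. For $x\in(\gamma,\gamma^*)$ and large $n$, we have $e^{-Cn}\le\PP(R_n\ge xn)\le e^{-cn}$, with constants depending only on $d$ and $x$.
\end{lem}

\begin{proof}
On the lattice, $\gamma<\gamma^*$ is shown in \cite{AS} for $d\ge5$. For $d=4$ we have $\gamma=0$ \cite{JO}, while a straight segment has capacity at least $cn$ by Lemma \ref{lem:pot}(i). The lower bound on the probability comes from a single path of maximal capacity.

In the Gaussian model, $\gamma\le\EE R_1/2<1$. Suppose that every step has first coordinate at least $b\ge2$, an event of probability $e^{-C(b)n}$. Placing a unit mass on the boundary of each bead gives $R_n\ge(n+1)(1-Cb^{-\lambda})$. So $\gamma^*=1$, and the lower bound follows.

For the upper bound, choose $k$ with $\EE R_k<xk$. Bound $R_n$ by a sum of $\lceil n/k\rceil$ independent copies of $R_k$ and apply Hoeffding's inequality.
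\end{proof}

\begin{lem}\label{lem:rot}
For every $H\ge1$ there is a random rotation $\Xi\in SO(d)$, with density at most $CH^{d(d-1)/2}$, such that for all $x,y\in\RR^d$,
\[
\EE|x-\Xi y|^{-\lambda}\le(1+1/H)\,|x-y|^{-\lambda}.
\]
\end{lem}

\begin{proof}
Define $h>0$ by $e^{\lambda h/2}=1+1/H$, and put $d_*:=d(d-1)/2$. Let $(\Xi_t)$ be Brownian motion on $SO(d)$ for the bi-invariant metric, started at the identity. We normalize it so that, for a unit vector $a$, the process $\Xi_ta$ is generated by half the spherical Laplacian. The rotation $\Xi_t$ has the same law as its inverse. Its density is at most $C(1+t^{-d_*/2})$, by the heat kernel bound on a compact manifold of dimension $d_*$.

Let $T$ be the hitting time of level $h$ for an independent real Brownian motion with drift $\lambda/2$, and set $\Xi:=\Xi_T$. The density of $T$ is at most $e^{\lambda h/2}$ times that of the hitting time without drift. By Brownian scaling, $\EE T^{-d_*/2}\le Ch^{-d_*}$. This gives the bound on the density of $\Xi$.

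We have $\EE e^{-sT}=\exp\big(-h(\sqrt{2s+\lambda^2/4}-\lambda/2)\big)$. Hence a spherical harmonic $f$ of degree $\ell$ satisfies
\[
\EE f(\Xi a)=\EE\big[e^{-\ell(\ell+\lambda)T/2}\big]f(a)=e^{-h\ell}f(a).
\]
The right side is the value at $e^{-h}a$ of the harmonic extension of $f$. So, for $y\ne0$, the law of $\Xi y$ is the harmonic measure on the sphere of radius $|y|$, seen from $e^{-h}y$. Since $|x-\cdot|^{-\lambda}$ is superharmonic,
\[
\EE|x-\Xi y|^{-\lambda}\le|x-e^{-h}y|^{-\lambda}.
\]
If $|y|\le|x|$, then
\[
|x-e^{-h}y|^2-e^{-h}|x-y|^2=(1-e^{-h})\big(|x|^2-e^{-h}|y|^2\big)\ge0,
\]
and the claim follows. If $|y|>|x|$, use $|x-\Xi y|=|y-\Xi^{-1}x|$ and exchange the roles of $x$ and $y$.
\end{proof}

\end{document}
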